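# METASTABILITY IN DISORDERED MEAN-FIELD MODELS WITHOUT ASSUMPTIONS ON THE LANDSCAPE

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider heat-bath Glauber dynamics for mean-field spin systems with a positive semidefinite pair interaction and arbitrary external fields. We prove that its small eigenvalues and metastable transition times equal those of the Langevin diffusion in the Hubbard–Stratonovich potential, up to an explicit factor. This factor depends neither on the shape of the free energy landscape nor on the number of order parameters, and it tends to one in the mean-field limit. For the Hopfield model with $M$ patterns it is $\exp O(\beta\sqrt{M/N})$, so the comparison is sharp whenever $M=o(N)$. As an application we obtain the Eyring–Kramers formula and the exponential law for the Hopfield model with two Gaussian patterns. There the limiting free energy has a circle of minima, and the barriers are created by the fluctuations of the disorder.

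*Keywords:* Metastability, Glauber dynamics, Hopfield model, intertwining, Eyring–Kramers formula.

*AMS Subject Classification:* 82C44, 60K35.

**Table of contents**

1. Introduction
2. The intertwining estimate
3. The low-lying spectrum
4. Transition times
5. Mean field models and mean field dynamics
6. The Gaussian Hopfield model

## 1. Introduction

### 1.1. General introduction

This paper concerns the long time behaviour of the Glauber dynamics of disordered mean-field models. Its starting point is the work of Bovier, Eckhoff, Gayrard and Klein [BEGK1] on reversible Markov chains on a space of order parameters. They determined the mean transition times between the valleys of the free energy up to constant factors, and they proved the exponential law. Their hypotheses are that the dimension is fixed, that there are finitely many minima, that minima and saddles are non-degenerate, and that the critical values are well separated.

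Three questions are set aside in [BEGK1].

- The number of order parameters may grow with the volume, as in the Hopfield model.
- The free energy may be minimal on a large set.
- The image of the Glauber dynamics on the order parameters is not Markovian in general. It is expected there, but not proved, that a certain Markov chain has the same long time behaviour.

Much progress has been made since. The link between transition times and small eigenvalues was established in [BEGK2]. Exact prefactors were found for lattice chains in Morse potentials [LMT], for the random field Curie–Weiss model [BBI1] (see also [BBI2, SS]), for Hopfield models with finitely many discrete patterns [Sh], and for product couplings [BHM]. For more general random couplings, [BHMPS] gives bounds up to random factors of order one. These computations of prefactors all work in a fixed dimension, possibly after coarse graining, and expand around non-degenerate critical points. For diffusions more is known: besides the Morse case [BGK, HKN], there are results on degenerate critical points [BeG, ABM, AJV] and in high dimension [DL].

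A second line of work passes from the spins to the Gaussian auxiliary field, which has been used for the Hopfield model since [PF]. Bauerschmidt and Bodineau [BB] derived functional inequalities for the spins from those of the field. This idea was applied to mean-field $O(n)$ models in [BMe], and related decompositions give bounds on higher eigenvalues in [KLV]. The result closest to ours is due to Genovese, Mikulincer and Piana [GMP]. For an Ising model with interaction matrix $J\ge0$, the Poincaré constants $C$ of the Glauber dynamics and $\hat C$ of the field satisfy

$$C\le 1+\|J\|\,\hat C,\qquad \hat C\le 1+2\|J\|e^{\|J\|}\,C .$$

These bounds hold for any landscape and any diagonal of $J$. They lose a constant factor, however, and so cannot determine a prefactor.

We show that in the mean-field regime nothing is lost. All eigenvalues below one agree up to a factor $1+o(1)$, and so do suitably defined transition times. No hypothesis on the landscape or on the dimension is needed. For the models we treat, this reduces the first two questions above to questions about an explicit diffusion, and it answers the third. For eigenvalues of order one and finitely many patterns, our result agrees with the non-rigorous computation of Biroli and Monasson [BiM], which leaves out the metastable time scales.

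Let us state the limits of the result. We treat heat-bath rates and positive semidefinite pair interactions. This class contains the two models that motivate [BEGK1], but not all the abstract chains studied there. Transition times are measured from a restricted Gibbs measure, not from a single configuration. Finally, explicit formulas still require an analysis of the diffusion. We carry this out in one degenerate example.

### 1.2. The general set-up

**The spin system.** Let $\mathcal S$ be a finite set. For $i=1,\dots,N$, let $q_i$ be a strictly positive probability on $\mathcal S$, and let $X_i:\mathcal S\to\mathbb R^M$ be any map. Put

$$m(\sigma)=\sum_{i=1}^N X_i(\sigma_i),\qquad \mu(\sigma)=\frac1Z\,e^{|m(\sigma)|^2/2}\prod_{i=1}^N q_i(\sigma_i).$$

The temperature and the disorder are contained in $X_i$ and $q_i$, which are arbitrary and fixed.

In the heat-bath dynamics $(\sigma_t)$, each spin is resampled at rate one from its conditional law given the other spins $\sigma_{\ne i}$. One unit of time thus corresponds to $N$ updates on average. The Dirichlet form is

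$$\mathcal E(f,f')=\sum_i\mu\big[\operatorname{Cov}_\mu(f,f'\mid\sigma_{\ne i})\big].$$

For any bilinear form we write $\mathcal E(f)=\mathcal E(f,f)$.

**The diffusion.** Let $\Gamma$ be an independent standard Gaussian vector in $\mathbb R^M$, with density $n$. For $\sigma\sim\mu$ put $z=m(\sigma)+\Gamma$. Expanding the square shows that $z$ has the law $\nu(dz)\propto e^{-V(z)}dz$, where

$$V(z)=\frac{|z|^2}2-\sum_i\ln\sum_{a\in\mathcal S}q_i(a)e^{z\cdot X_i(a)} .$$

It also shows that, given $z$, the spins have the product law $\pi_z=\bigotimes_i p_{i,z}$, with $p_{i,z}(a)\propto q_i(a)e^{z\cdot X_i(a)}$.

Let $(Z_t)$ be the diffusion with generator $\Delta-\nabla V\cdot\nabla$. Its Dirichlet form is $\mathcal D(g,g')=\nu[\nabla g\cdot\nabla g']$, with domain $H^1(\nu)$. Since $\nabla V(z)-z$ and $\nabla^2V$ are bounded, its spectrum is discrete and $C_c^\infty$ is dense in $H^1(\nu)$. Quantities that refer to the diffusion carry a hat.

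The two systems are linked by the conditional expectations

$$Kg(\sigma)=\int g(z)\,n(z-m(\sigma))\,dz,\qquad K^*f(z)=\pi_z[f].$$

These are mutually adjoint contractions between $L^2(\nu)$ and $L^2(\mu)$. Norms and scalar products refer to these two spaces.

**The small parameter.** Define

$$\varepsilon=\max_{i,a,b}|X_i(a)-X_i(b)|,\qquad \kappa=\sup_z\Big\|\sum_i\operatorname{Cov}_{p_{i,z}}(X_i)\Big\|,$$

$$\theta^2=\kappa\,\big(e^{3\varepsilon^2/2}+e^{\varepsilon^2}-2\big).$$

For $\varepsilon\le\frac12$ one has $\theta\le2\varepsilon\sqrt\kappa$. In a mean-field model, $\kappa$ stays bounded and $\varepsilon$ tends to zero.

**Killing.** Fix $B\subset\mathcal S^N$ and $\omega\in[0,\frac12]$. We kill the spin system at rate $w=\omega1_B$ and the diffusion at rate $\hat w(z)=\omega\pi_z(B)$. The killing times are denoted by $\zeta$ and $\hat\zeta$. Set

$$\mathcal E_\omega(f)=\mathcal E(f)+\mu[wf^2],\qquad \mathcal D_\omega(g)=\mathcal D(g)+\nu[\hat wg^2],\qquad\theta_\omega=\sqrt{\theta^2+\omega}.$$

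Let $A$ and $\hat A$ be the non-negative self-adjoint operators associated with these forms. Their eigenvalues, repeated according to multiplicity, are $\lambda_0\le\lambda_1\le\cdots$ and $\hat\lambda_0\le\hat\lambda_1\le\cdots$. We put $\lambda_k=\infty$ beyond the dimension of $L^2(\mu)$, and we write $\lambda_k(\omega)$ when $\omega$ matters. For $\omega=0$ we recover the original processes.

The time $\zeta$ is the moment at which the time spent in $B$ exceeds an independent exponential variable of mean $1/\omega$. This definition of a transition time is due to Bianchi and Gaudillière [BiG]. One takes $1/\omega$ large, but small on the metastable scale, so that brief excursions into $B$ do not count as transitions.

### 1.3. Main results and outline of the strategy

The following four theorems hold for every system of the form just described.

**Theorem 1.1.** *Let $k\ge0$ and suppose that $\lambda:=\min(\lambda_k,\hat\lambda_k)<1$. Then*

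$$e^{-\theta_\omega/\sqrt{1-\lambda}}\;\hat\lambda_k\;\le\;\lambda_k\;\le\;e^{\theta_\omega/\sqrt{1-\lambda}}\;\hat\lambda_k .$$

The error is relative, however small the eigenvalues are, and it does not grow with $k$. The threshold $1$ cannot be raised. Indeed, for $M=1$, $X_i\equiv0$, $|\mathcal S|=2$ and $\omega=0$, one has $\theta=0$ and $\lambda_1=\dots=\lambda_N=1$, while $\hat\lambda_k=k$.

**Theorem 1.2.** *For all $t\ge0$, $\ \|e^{-tA}K-Ke^{-t\hat A}\|\le\theta_\omega/2$.*

Take $\omega=0$, let $\sigma_0$ have density $\rho$ with respect to $\mu$, and let $Z_0$ be distributed as $m(\sigma_0)+\Gamma$. Then Theorem 1.2 gives, for all Borel sets $O$ and all times,

$$\big|\mathbb P[m(\sigma_t)+\Gamma\in O]-\hat{\mathbb P}[Z_t\in O]\big|\le\tfrac\theta2\,\|\rho\|\,\nu(O)^{1/2}.$$

The next theorem concerns the exit from an arbitrary set of configurations.

**Theorem 1.3.** *Let $\omega>0$, and let $B$ and $W=B^c$ be non-empty. Start the spin system from $\mu(\cdot\mid W)$ and the diffusion from the law of $m(\sigma_0)+\Gamma$. Then*

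$$e^{-\sqrt2\,\theta_\omega}\le\frac{\mathbb E\,\zeta}{\hat{\mathbb E}\,\hat\zeta}\le e^{\sqrt2\,\theta_\omega},\qquad\quad \sup_{t\ge0}\big|\mathbb P[\zeta>t]-\hat{\mathbb P}[\hat\zeta>t]\big|\le\theta_\omega .$$

In particular, if $\theta_\omega\to0$, then one of the two times is asymptotically exponential if and only if the other is.

We also treat the ordinary hitting time $\tau_B$. For disjoint non-empty $W,B\subset\mathcal S^N$, let $\operatorname{cap}(W,B)$ be the infimum of $\mathcal E(f)$ over all $f$ with $f\ge1$ on $W$ and $f\le0$ on $B$. For disjoint open sets $\hat W,\hat B\subset\mathbb R^M$, define $\widehat{\operatorname{cap}}(\hat W,\hat B)$ in the same way from $\mathcal D$.

**Theorem 1.4.** *Let $\eta\in[0,\frac12)$ and $L=e^\theta(1-2\eta)^{-2}$.*

*(i) If $K1_{\hat W}\ge1-\eta$ on $W$ and $K1_{\hat B}\ge1-\eta$ on $B$, then $\operatorname{cap}(W,B)\le L\,\widehat{\operatorname{cap}}(\hat W,\hat B)$.*

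*(ii) If $K^*1_W\ge1-\eta$ on $\hat W$ and $K^*1_B\ge1-\eta$ on $\hat B$, then $\widehat{\operatorname{cap}}(\hat W,\hat B)\le L\operatorname{cap}(W,B)$.*

*(iii) Assume the hypothesis of (i), and that $\mu(B^c)\le(1+\eta)\mu(W)$. Put*

$$a=\max\Big\{\hat\lambda_0(\omega),\ \mu(B)\min\big(\hat\lambda_1(0),\tfrac12\big)\Big\},\qquad b=\frac{\widehat{\operatorname{cap}}(\hat W,\hat B)}{\mu(W)} .$$

*Then, starting from $\mu(\cdot\mid W)$, for all $t\ge0$,*

$$e^{-Lbt}-\eta\;\le\;\mathbb P[\tau_B>t]\;\le\;\sqrt{1+\eta}\,\exp\big(-e^{-2\theta_\omega}at\big).$$

Suppose that $\theta_\omega,\eta\to0$ and that $b\le(1+o(1))a$. The latter is the familiar relation between an eigenvalue and a capacity for a metastable diffusion. Then (iii) shows that $b\tau_B$ converges to a standard exponential variable and that $b\,\mathbb E\tau_B\to1$.

All four theorems follow from one estimate, proved in Section 2: the operator $K$ almost intertwines the two Dirichlet forms. Exact intertwinings are a classical tool [RP]. What matters here is that the defect is bounded by the geometric mean of the two *energies*. It therefore remains negligible when these are exponentially small, and we never have to locate a saddle.

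Sections 3 and 4 deduce the theorems. Section 5 evaluates $\theta$ in concrete models and treats the projected chain of [BEGK1]. Section 6 is devoted to the Gaussian Hopfield model.

## 2. The intertwining estimate

We begin with a standard observation, of the kind used in [BB, KLV, GMP].

**Lemma 2.1.** *For all $f$ and all $g\in H^1(\nu)$,*

$$\nu[\operatorname{Var}_{\pi_z}f]=\|f\|^2-\|K^*f\|^2\le\mathcal E(f),\qquad \|g\|^2-\|Kg\|^2\le\mathcal D(g).$$

**Proof.** Since $\pi_z$ is a product measure, the Efron–Stein inequality bounds $\nu[\operatorname{Var}_{\pi_z}f]$ by $\sum_i\mathbb E\operatorname{Var}(f\mid z,\sigma_{\ne i})$. Removing $z$ from the conditioning can only increase the mean conditional variance. This gives the first inequality. The second is the Gaussian Poincaré inequality for $z$ given $\sigma$, averaged over $\sigma$. ◇

The next lemma compares two kernels built from nearby Gaussians.

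**Lemma 2.2.** *Let $v_a$, $a\in\mathcal S$, be points of $\mathbb R^M$ at mutual distances at most $\varepsilon$. Let $r$ be a probability on $\mathcal S$. Put $n_a=n(\cdot-v_a)$, $\bar n=\sum_cr(c)n_c$, and*

$$k_{ab}=\frac{n_an_b}{\bar n},\qquad l_{ab}(z)=\int_0^1n\big(z-tv_a-(1-t)v_b\big)\,dt .$$

*Then*

$$\int\frac{(l_{ab}-k_{ab})^2}{k_{ab}}\,dz\le\delta^2:=e^{3\varepsilon^2/2}+e^{\varepsilon^2}-2 .$$

**Proof.** For real numbers $\alpha_j$ with sum one and any points $u_j$, completing the square gives

$$\int\prod_jn(z-u_j)^{\alpha_j}\,dz=\exp\Big(-\frac12\sum_{j<j'}\alpha_j\alpha_{j'}|u_j-u_{j'}|^2\Big).\tag{2.1}$$

The dimension does not appear in this identity. As $\int l_{ab}=1$, the integral to be estimated equals $\int l_{ab}^2/k_{ab}-2+\int k_{ab}$.

By the convexity of $x\mapsto1/x$ and (2.1),

$$\int k_{ab}\le\sum_cr(c)\int\frac{n_an_b}{n_c}=\sum_cr(c)\,e^{(v_a-v_c)\cdot(v_b-v_c)}\le e^{\varepsilon^2}.$$

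By Jensen's inequality, $\int l_{ab}^2/k_{ab}$ is at most an average of the integrals $\int n(\cdot-v)^2n_c/(n_an_b)$, with $v$ on the segment $[v_a,v_b]$. By (2.1), the logarithm of such an integral is

$$|v-v_a|^2+|v-v_b|^2-\tfrac12|v_a-v_b|^2+\tfrac12|v_c-v_a|^2+\tfrac12|v_c-v_b|^2-|v-v_c|^2 .$$

Since $|v-v_a|^2+|v-v_b|^2\le|v_a-v_b|^2$, this is at most $3\varepsilon^2/2$. ◇

We can now bound the defect

$$R_\omega(f,g)=\mathcal E_\omega(f,Kg)-\mathcal D_\omega(K^*f,g).$$

It is well defined because $K^*f$ is smooth and bounded, with bounded gradient.

**Proposition 2.3.** *For all $f$ and all $g\in H^1(\nu)$,*

$$|R_\omega(f,g)|\le\theta_\omega\,\mathcal E(f)^{1/2}\,\mathcal D_\omega(g)^{1/2}.\tag{2.2}$$

*Moreover,*

$$|R_\omega(f,1)|\le\omega\,\mu(B^c)^{1/2}\,\mathcal E(f)^{1/2}.\tag{2.3}$$

**Proof.** Consider first $\omega=0$. By density we may take $g\in C_c^\infty$. Since $\pi_z$ is a product measure,

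$$\nabla K^*f(z)=\operatorname{Cov}_{\pi_z}(f,m)=\sum_i\pi_z\big[\operatorname{Cov}(f,X_i\mid z,\sigma_{\ne i})\big].$$

Thus both $\mathcal E(f,Kg)$ and $\mathcal D(K^*f,g)$ are sums over $i$ of $\mu$-averages over $\sigma_{\ne i}$. We compare them term by term.

Fix $i$ and $\sigma_{\ne i}$. Let $f_a$ and $v_a$ be the values of $f$ and $m$ when $\sigma_i=a$, and let $r(a)=\mu(\sigma_i=a\mid\sigma_{\ne i})$. Given $\sigma_{\ne i}$, the pair $(\sigma_i,z)$ has the law $r(a)n_a(z)\,dz$. Hence $z$ has conditional density $\bar n$, and $p_{i,z}(a)=r(a)n_a(z)/\bar n(z)$.

Put $u_{ab}=(v_a-v_b)\cdot\nabla g$. Integrating along the segment from $v_b$ to $v_a$ gives $\int g\,(n_a-n_b)=\int l_{ab}u_{ab}$. The term in $\mathcal E(f,Kg)$ is therefore

$$\frac12\sum_{a,b}r(a)r(b)(f_a-f_b)\int l_{ab}\,u_{ab}.$$

Since $\bar n(z)\,p_{i,z}(a)p_{i,z}(b)=r(a)r(b)k_{ab}(z)$, the term in $\mathcal D(K^*f,g)$ is

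$$\int\bar n\,\operatorname{Cov}_{p_{i,z}}\big(f,X_i\cdot\nabla g(z)\big)\,dz=\frac12\sum_{a,b}r(a)r(b)(f_a-f_b)\int k_{ab}\,u_{ab}.$$

By Lemma 2.2 and the Cauchy–Schwarz inequality,

$$\Big|\int(l_{ab}-k_{ab})u_{ab}\Big|\le\delta\Big(\int k_{ab}u_{ab}^2\Big)^{1/2}.$$

We apply Cauchy–Schwarz again, in the sum over $a$ and $b$. The two terms then differ by at most

$$\delta\,(\operatorname{Var}_rf)^{1/2}\Big(\int\bar n\,\operatorname{Var}_{p_{i,z}}\big(X_i\cdot\nabla g(z)\big)\,dz\Big)^{1/2}.$$

Now average over $\sigma_{\ne i}$, sum over $i$, and use Cauchy–Schwarz once more. The average of $\bar n\,dz$ is $\nu$, and $p_{i,z}$ does not depend on $\sigma_{\ne i}$. Hence

$$|R_0(f,g)|\le\delta\,\mathcal E(f)^{1/2}\,\nu\Big[\sum_i\operatorname{Var}_{p_{i,z}}(X_i\cdot\nabla g)\Big]^{1/2}\le\delta\sqrt\kappa\;\mathcal E(f)^{1/2}\mathcal D(g)^{1/2}.$$

As $\delta\sqrt\kappa=\theta$, this is (2.2) for $\omega=0$.

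For $\omega>0$ we have

$$R_\omega(f,g)-R_0(f,g)=\nu\big[g\operatorname{Cov}_{\pi_z}(w,f)\big],\qquad \operatorname{Var}_{\pi_z}w=\omega^2\pi_z(B)\pi_z(B^c).$$

By Lemma 2.1, this difference is at most $\mathcal E(f)^{1/2}\nu[g^2\operatorname{Var}_{\pi_z}w]^{1/2}$ in absolute value. The bound $\operatorname{Var}_{\pi_z}w\le\omega\hat w$, together with

$$\theta\,\mathcal D(g)^{1/2}+\sqrt\omega\,\nu[\hat wg^2]^{1/2}\le\theta_\omega\mathcal D_\omega(g)^{1/2},$$

gives (2.2). The bound $\operatorname{Var}_{\pi_z}w\le\omega^2\pi_z(B^c)$, together with $R_0(f,1)=0$, gives (2.3). ◇

We shall repeatedly use an elementary fact. For $x,y>0$ and $s\ge0$,

$$|x-y|\le s\sqrt{xy}\quad\Longrightarrow\quad|\ln(x/y)|\le s.\tag{2.4}$$

It follows from $|x-y|/\sqrt{xy}=2\sinh\big(\frac12|\ln(x/y)|\big)$.

## 3. The low-lying spectrum

The following argument is a Sylvester equation estimate of the type introduced by Davis and Kahan [DK], in the relative form of Li [Li].

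**Proof of Theorem 1.1.** Suppose that $x:=\hat\lambda_k<y:=\lambda_k$ and that $x<1$. Let $Q$ be the orthogonal projection onto the span of the first $k+1$ eigenfunctions of $\hat A$. Let $P$ be the spectral projection of $A$ for $[y,\infty)$. Its range has codimension at most $k$.

By counting dimensions, there is a unit vector $g_0\in\operatorname{Ran}Q$ with $Kg_0\in\operatorname{Ran}P$. By Lemma 2.1,

$$\|Kg_0\|^2\ge1-\mathcal D(g_0)\ge1-x>0 .$$

In particular $P\neq0$, so $y$ is finite. Moreover, the operator $Y=PKQ$ satisfies $\|Y\|\ge\sqrt{1-x}$.

Take unit vectors $f\in\operatorname{Ran}P$ and $g\in\operatorname{Ran}Q$, and let $A^{-1}$ denote the inverse of $A$ on $\operatorname{Ran}P$. By the definition of $R_\omega$,

$$\langle f,Yg\rangle=\langle A^{-1}f,Y\hat Ag\rangle+R_\omega(A^{-1}f,g).$$

We have $\|A^{-1}f\|\le1/y$ and $\mathcal E_\omega(A^{-1}f)\le1/y$. Likewise $\|\hat Ag\|\le x$ and $\mathcal D_\omega(g)\le x$. So (2.2) gives

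$$\|Y\|\le\frac xy\,\|Y\|+\theta_\omega\sqrt{\frac xy}.$$

Combining the two bounds on $\|Y\|$, we obtain

$$y-x\le\frac{\theta_\omega}{\sqrt{1-x}}\sqrt{xy}.$$

This forces $x>0$, and (2.4) proves the claim.

If $\lambda_k<\hat\lambda_k$, we exchange the roles of $(A,K)$ and $(\hat A,K^*)$. The two ingredients, Lemma 2.1 and the bound $|R_\omega(f,g)|\le\theta_\omega\mathcal E_\omega(f)^{1/2}\mathcal D_\omega(g)^{1/2}$, are symmetric under this exchange. ◇

## 4. Transition times

### 4.1. The semigroups

**Proof of Theorem 1.2.** Put $f_s=e^{-sA}f$ and $g_s=e^{-s\hat A}g$. Differentiating $\langle f_{t-s},Kg_s\rangle$ with respect to $s$ gives

$$\langle f,Kg_t\rangle-\langle f_t,Kg\rangle=\int_0^tR_\omega(f_{t-s},g_s)\,ds.\tag{4.1}$$

By the spectral theorem,

$$\int_0^\infty\mathcal E_\omega(f_s)\,ds\le\tfrac12\|f\|^2,\qquad\int_0^\infty\mathcal D_\omega(g_s)\,ds\le\tfrac12\|g\|^2.\tag{4.2}$$

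Hence, by (2.2) and Cauchy–Schwarz, (4.1) is at most $\frac12\theta_\omega\|f\|\|g\|$ in absolute value. ◇

### 4.2. Expectation and distribution of the exit time

**Proof of Theorem 1.3.** Put $p=K^*1_W$, so that $\hat w=\omega(1-p)$ and $\|p\|^2\le\nu[p]=\mu(W)$. The initial densities of the two processes are $1_W/\mu(W)$ and $p/\mu(W)$.

*The expectation.* Let $f=A^{-1}1_W$ and $g=\hat A^{-1}p$. From $A1=\omega(1-1_W)$ and $\hat A1=\omega(1-p)$ we get

$$A^{-1}1=\omega^{-1}+f,\qquad\hat A^{-1}1=\omega^{-1}+g .$$

The two means are therefore

$$T:=\mathbb E\zeta=\frac1\omega+\frac{\mathcal E_\omega(f)}{\mu(W)},\qquad\hat T:=\hat{\mathbb E}\hat\zeta=\frac1\omega+\frac{\mathcal D_\omega(g)}{\mu(W)} .$$

Moreover,

$$R_\omega(f,\omega^{-1}+g)=\langle p,\hat A^{-1}1\rangle-\langle f,1\rangle=\mu(W)\,(\hat T-T).$$

Apply (2.3) to the constant $\omega^{-1}$ and (2.2) to $g$. This gives

$$|T-\hat T|\le T^{1/2}\Big(1+\theta_\omega\big(\hat T-\omega^{-1}\big)^{1/2}\Big)\le\sqrt{\omega+\theta_\omega^2}\,\sqrt{T\hat T}.$$

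Since $\omega\le\theta_\omega^2$, the first assertion follows from (2.4).

*The distribution.* Use (4.1) with $f=1_W/\mu(W)$ and $g=1$. Its left side is then $\hat{\mathbb P}[\hat\zeta>t]-\mathbb P[\zeta>t]$. By Duhamel's formula,

$$g_s=e^{-\omega s}+u_s,\qquad u_s=\int_0^s\omega e^{-\omega r}e^{-(s-r)\hat A}p\,dr .$$

Minkowski's inequality and (4.2) give

$$\int_0^\infty\mathcal D_\omega(u_s)\,ds\le\tfrac12\|p\|^2\le\tfrac12\mu(W).$$

We apply (2.2) to $u_s$ and (2.3) to the constant $e^{-\omega s}$. The right side of (4.1) is then bounded in absolute value by

$$\frac{\|f\|}{\sqrt2}\Big(\theta_\omega\sqrt{\frac{\mu(W)}2}+\frac{\omega\sqrt{\mu(W)}}{\sqrt{2\omega}}\Big)=\frac{\theta_\omega+\sqrt\omega}2\le\theta_\omega .\qquad ◇$$

### 4.3. Capacities and hitting times

**Proof of Theorem 1.4.** (i) We may assume that $c=\widehat{\operatorname{cap}}(\hat W,\hat B)$ is finite. By truncation and weak compactness there is a minimizer $\hat h$ with $0\le\hat h\le1$.

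Let $v\in H^1(\nu)$ with $0\le v\le1$. For $s\ge0$, the function $\hat h+s(\hat h-v)$ satisfies the constraints. Differentiating at $s=0$ gives $\mathcal D(v,\hat h)\le c$. We take $v=K^*K\hat h$ and use (2.2):

$$\mathcal E(K\hat h)=\mathcal D(K^*K\hat h,\hat h)+R_0(K\hat h,\hat h)\le c+\theta\sqrt{c\,\mathcal E(K\hat h)} .$$

By (2.4), this implies $\mathcal E(K\hat h)\le e^\theta c$.

By hypothesis, $K\hat h\ge1-\eta$ on $W$ and $K\hat h\le\eta$ on $B$. So $(K\hat h-\eta)/(1-2\eta)$ is a test function for $\operatorname{cap}(W,B)$, which proves (i).

(ii) The same argument applies with the two systems exchanged.

(iii) Let $S_t$ be the semigroup of the spin system killed on hitting $B$. Then

$$\mathbb P[\tau_B>t]=\langle1_W,S_t1_{B^c}\rangle/\mu(W).$$

Let $h$ be the minimizer for $\operatorname{cap}(W,B)$, chosen so that $1_W\le h\le1_{B^c}$. Since $0\le S_th\le1$,

$$\langle1_W,S_t1_{B^c}\rangle\ge\langle h,S_th\rangle-\mu(B^c\setminus W)\ge\|h\|^2e^{-t\mathcal E(h)/\|h\|^2}-\eta\,\mu(W).$$

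The last step is Jensen's inequality for the spectral measure of $h$. As $\|h\|^2\ge\mu(W)$, part (i) gives the lower bound.

For the upper bound, let $\lambda^B$ be the infimum of $\mathcal E(f)/\|f\|^2$ over all $f\neq0$ that vanish on $B$. Then $\mathbb P[\tau_B>t]\le\sqrt{1+\eta}\,e^{-t\lambda^B}$.

For such $f$ we have $\mathcal E(f)=\mathcal E_\omega(f)$ and $\operatorname{Var}_\mu f\ge\mu(B)\|f\|^2$. Hence

$$\lambda^B\ge\max\{\lambda_0(\omega),\ \mu(B)\lambda_1(0)\}.$$

Testing with a constant shows that $\hat\lambda_0(\omega)\le\omega\le\frac12$. Theorem 1.1 now yields $\lambda^B\ge e^{-2\theta_\omega}a$. ◇

## 5. Mean field models and mean field dynamics

**Ising models.** Let $\mu(\sigma)\propto\exp(\frac12\sigma\cdot J\sigma+h\cdot\sigma)$ on $\{-1,1\}^N$, with $J\ge0$ and $h$ arbitrary. Write $J_{ij}=x_i\cdot x_j$, and take $X_i(a)=ax_i$ and $q_i(a)\propto e^{h_ia}$. Up to a constant,

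$$V(z)=\tfrac12|z|^2-\sum_i\ln\cosh(x_i\cdot z+h_i).$$

Here $\kappa\le\|J\|$ and $\varepsilon^2=4\max_iJ_{ii}$. Therefore

$$\theta\le4\sqrt{\|J\|\max_iJ_{ii}}\qquad\text{whenever }\max_iJ_{ii}\le\tfrac1{16}.\tag{5.1}$$

The following bounds hold under this last condition.

- *Hopfield model.* Here $J_{ij}=\beta\,\xi_i\cdot\xi_j/N$, with independent uniform $\xi_i\in\{-1,1\}^M$. For $M\le N/10$, the standard bound on sample covariance matrices gives $\|J\|\le2\beta$ with probability tending to one. Then $\theta\le6\beta\sqrt{M/N}$. At fixed $\beta$ the theorems are thus sharp for all $M=o(N)$. For $M=\alpha N$ with small $\alpha$, they are accurate to a factor $e^{O(\sqrt\alpha)}$.
- *Random field Curie–Weiss model.* Here $M=1$ and $\theta\le4\beta/\sqrt N$ for every choice of the fields. They may be unbounded, and the critical points may be degenerate. The diffusion is one-dimensional, so its capacities are explicit: $\widehat{\operatorname{cap}}((-\infty,u),(v,\infty))^{-1}=\int_{\mathbb R}e^{-V}\int_u^ve^{V}$.
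- *Kac models.* Consider a positive definite interaction of range $\ell$ on a $d$-dimensional torus, with $|J_{ij}|\le C\beta\ell^{-d}$. Then $\theta\le C'\beta\ell^{-d/2}$, uniformly in the volume. In this case $M$ may equal $N$.

Other spin spaces are treated in the same way. For the mean-field Potts model, $X_i(a)=\sqrt{\beta/N}\,e_a$ gives $\theta=O(\beta/\sqrt N)$.

For Ising spins, the Metropolis rates lie between one and two times the heat-bath rates. Our bounds on eigenvalues and capacities therefore extend to the Metropolis dynamics with the loss of a factor two.

**The projected chain.** Section 7 of [BEGK1] introduces a Markov chain on the range of $m$. If $c(\sigma,\sigma')$ denotes the Glauber rates, its rates are

$$\bar c(x,y)=\frac1{\mu(m=x)}\sum_{m(\sigma)=x}\ \sum_{m(\sigma')=y}\mu(\sigma)\,c(\sigma,\sigma').$$

**Corollary 5.1.** *Theorems 1.1–1.4 hold for the projected chain, provided $W$ and $B$ are defined in terms of $m$. In particular, if $\hat\lambda_k\le\frac12$, its eigenvalues $\bar\lambda_k$ satisfy*

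$$\lambda_k\le\bar\lambda_k\le e^{3\theta_\omega}\lambda_k .$$

*The mean exit times of Theorem 1.3 for the projected chain and for the Glauber dynamics differ by a factor of at most $e^{3\theta_\omega}$.*

**Proof.** The Dirichlet form of the projected chain is the restriction of $\mathcal E$ to functions of $m$, and $K$ takes its values among such functions. So Lemma 2.1 and Proposition 2.3 hold for this chain. Sections 3 and 4 use nothing else about the reversible chain to which they are applied.

The inequality $\lambda_k\le\bar\lambda_k$ is the min-max principle. The remaining bounds follow by comparing both chains with the diffusion. ◇

## 6. The Gaussian Hopfield model

Bovier, van Enter and Niederhauser [BEN] studied the equilibrium states of the following model. Let $\xi_i$ be independent standard Gaussian vectors in $\mathbb R^2$, fix $\beta>1$, and put

$$y(\sigma)=\frac1N\sum_i\xi_i\sigma_i,\qquad\mu(\sigma)\propto e^{\beta N|y(\sigma)|^2/2}.$$

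In the variable $y=z/\sqrt{\beta N}$ we have $V=N\Phi_N$ and $\mathcal D(g)=(\beta N)^{-1}\nu[|\nabla_yg|^2]$, where

$$\Phi_N(y)=\frac\beta2|y|^2-\frac1N\sum_i\ln\cosh(\beta\,\xi_i\cdot y).$$

The mean of $\Phi_N$ is a radial function $\Phi(|y|)$. It is minimal on the circle of radius $r_*\in(0,1)$, where $r_*=\mathbf E[\xi^1\tanh(\beta r_*\xi^1)]$ and $\mathbf E$ is the average over the disorder. The hypotheses of [BEGK1] therefore fail.

Let $e_\varphi=(\cos\varphi,\sin\varphi)$, and define the $\pi$-periodic function

$$U_N(\varphi)=N\min_{r\ge0}\Phi_N(re_\varphi).$$

Let $\varphi_-$ be a minimizer and $\varphi_+$ a maximizer of $U_N$, and put

$$T_N=\frac{\pi\beta r_*^2\,N}{\sqrt{U_N''(\varphi_-)\,|U_N''(\varphi_+)|}}\;e^{U_N(\varphi_+)-U_N(\varphi_-)}.\tag{6.1}$$

The proof below shows that $T_N$ is well defined with probability tending to one.

Let $\gamma$ be the centred Gaussian process with the same covariance as $\varphi\mapsto\ln\cosh(\beta r_*\,\xi_1\cdot e_\varphi)$. Finally, put

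$$W=\{\sigma:|y(\sigma)-r_*e_{\varphi_-}|\le N^{-1/8}\},\qquad B=-W.$$

**Theorem 6.1.** *Let $\lambda_1$ be the spectral gap of the Glauber dynamics, and start the dynamics from $\mu(\cdot\mid W)$. Then, in probability with respect to the disorder,*

$$\lambda_1T_N\to2,\qquad\frac{\mathbb E\,\tau_B}{T_N}\to1,\qquad\sup_{t\ge0}\big|\mathbb P[\tau_B>tT_N]-e^{-t}\big|\to0 .$$

*Moreover, $N^{-1/2}\ln T_N$ converges in law to $\max\gamma-\min\gamma$.*

**Proof.** Throughout, $\omega=0$.

*Step 1: The disorder.* Put $G_N(y)=\sqrt N\,(\Phi_N(y)-\Phi(|y|))$. We apply the central limit theorem in the Hilbert space $H^5$ of the disc $\{|y|\le3\}$, followed by the Sobolev embedding. This shows that $G_N$ converges in law, in $C^3$, to a Gaussian field $G$. We may take $\gamma(\varphi)=G(r_*e_\varphi)$.

We use two known facts about this process.

- A continuous Gaussian process on a compact metric space, whose increments between distinct points have non-zero variance, almost surely attains its supremum at only one point [KP, Lemma 2.6]. We apply this to $\pm\gamma$ on $\mathbb R/\pi\mathbb Z$.
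- A $C^1$ process on an interval, with uniformly bounded one-point densities, almost surely has no double zero (Bulinskaya's lemma, see [AW]). We apply this to the stationary process $\gamma'$.

Hence the maximum and the minimum of $\gamma$ are almost surely unique modulo $\pi$ and non-degenerate.

Furthermore, $\Sigma_N=N^{-1}\sum_i\xi_i\xi_i^T$ tends to the identity, and $\max_i|\xi_i|^2=O(\ln N)$, in probability. By (5.1), $\theta\to0$ in probability.

By Skorokhod's representation theorem, it suffices to consider a deterministic sequence of patterns such that $G_N\to G$ in $C^3$, $\|\Sigma_N\|\le2$, $\theta\to0$, and $\gamma$ has the two properties above. The constants $c,C>0$ may depend on this sequence. All estimates are uniform in $\varphi$ and hold for large $N$.

*Step 2: The radial direction.* With $a_i=\xi_i\cdot e_\varphi$ we have $\partial_r\Phi_N=\beta r\psi_N$, where

$$\psi_N(r,\varphi)=1-\frac1{Nr}\sum_ia_i\tanh(\beta ra_i).$$

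This function is increasing in $r$, and it is at least $\frac12$ for $r\ge3$. Its limit has a strictly positive derivative for $r>0$ and vanishes at $r_*$. So $\psi_N$ has a unique zero $r_N(\varphi)=r_*+O(N^{-1/2})$, and

$$|\psi_N|\ge c\min(|r-r_N|,1).\tag{6.2}$$

The implicit function theorem gives $r_N'=O(N^{-1/2})$. Since $U_N'=\sqrt N\,(\partial_\varphi G_N)(r_N,\varphi)$, it follows that

$$N^{-1/2}\big(U_N-N\Phi(r_*)\big)\to\gamma\quad\text{in }C^2.\tag{6.3}$$

This already proves the last assertion of the theorem.

Let $\varrho_\varphi(r)\propto re^{-N\Phi_N(re_\varphi)}$ be the conditional density of the radius under $\nu$. Let $\bar\nu\propto e^{-\tilde U}d\varphi$ be the law of the angle, where $e^{-\tilde U}=\int_0^\infty re^{-N\Phi_N}dr$.

Integrating (6.2) gives $\Phi_N(re_\varphi)-\Phi_N(r_Ne_\varphi)\ge c(r-r_N)^2$. Laplace's method then yields

$$\tilde U=U_N+c_N+o(1),\qquad\varrho_\varphi[r^2]=r_*^2+o(1),$$

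where $c_N$ does not depend on $\varphi$. It also shows that $\varrho_\varphi$ gives mass $O(e^{-cN})$ to the complement of any fixed neighbourhood of $r_*$.

We claim that

$$\operatorname{Var}_{\varrho_\varphi}g\le\frac CN\,\varrho_\varphi[(\partial_rg)^2].\tag{6.4}$$

Indeed, $(\ln\varrho_\varphi)'=1/r-\beta Nr\psi_N$. By (6.2), this is at most $-c\sqrt N$ for $r\ge r_N+N^{-1/2}$, and at least $c\sqrt N$ for $r\le r_N-N^{-1/2}$. (For small $r$, use $1/r+cNr\ge2\sqrt{cN}$.) In between it is $O(\sqrt N)$.

Consequently, the mass $F(r)$ that lies beyond $r$, on the side away from $r_N$, satisfies $F\le CN^{-1/2}\varrho_\varphi$. Integrating by parts on each side of $r_N$ gives

$$\varrho_\varphi\big[(g-g(r_N))^2\big]\le2\int|g-g(r_N)|\,|\partial_rg|\,F\,dr .$$

Now (6.4) follows by Cauchy–Schwarz.

*Step 3: A lower bound on $\hat\lambda_1$.* Put

$$Z_\pm=\int_0^\pi e^{\pm\tilde U}d\varphi,\qquad\Lambda_N=\frac4{\beta Nr_*^2\,Z_+Z_-}.$$

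By (6.3) and Laplace's method, $\Lambda_NT_N\to2$.

Let $g\in C_c^\infty$ and $\bar g(\varphi)=\varrho_\varphi[g]$. Then

$$\bar g'=\varrho_\varphi[\partial_\varphi g]-\operatorname{Cov}_{\varrho_\varphi}(g,N\partial_\varphi\Phi_N).$$

The function $N\partial_r\partial_\varphi\Phi_N$ is $O(\sqrt N)$ for $r\le3$, and $O(Nr)$ for $r>3$. So (6.4) gives $\operatorname{Var}_{\varrho_\varphi}(N\partial_\varphi\Phi_N)\le C$. Using (6.4) again, we find

$$|\bar g'|\le\varrho_\varphi[r^2]^{1/2}\varrho_\varphi\big[r^{-2}(\partial_\varphi g)^2\big]^{1/2}+CN^{-1/2}\varrho_\varphi\big[(\partial_rg)^2\big]^{1/2}.$$

Hence $\bar g'^2\le(r_*^2+o(1))\,\varrho_\varphi[|\nabla g|^2]$.

Two points of the circle cut it into two arcs. The integrals $I_1,I_2$ of $e^{\tilde U}$ over these arcs add up to $2Z_+$. If $d$ is the difference of $\bar g$ between the two points, Cauchy–Schwarz on each arc gives

$$\frac{2d^2}{Z_+}\le d^2\Big(\frac1{I_1}+\frac1{I_2}\Big)\le\int_0^{2\pi}\bar g'^2e^{-\tilde U}d\varphi=2Z_-\,\bar\nu[\bar g'^2].$$

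A variance is at most a quarter of the squared oscillation. Thus $\operatorname{Var}_{\bar\nu}\bar g\le\frac14Z_+Z_-\,\bar\nu[\bar g'^2]$. Adding the average of (6.4), we obtain

$$\operatorname{Var}_\nu g\le\Big(\tfrac14(r_*^2+o(1))Z_+Z_-+\frac CN\Big)\,\nu[|\nabla g|^2].$$

Since $Z_+Z_-\ge\pi^2$, this shows that $\hat\lambda_1\ge(1-o(1))\Lambda_N$.

*Step 4: An upper bound on $\hat\lambda_1$.* Define

$$s(\varphi)=1-\frac2{Z_+}\int_{\varphi_-}^\varphi e^{\tilde U}\qquad\text{for }\varphi\in[\varphi_-,\varphi_-+\pi],$$

and extend it by $s(\varphi+\pi)=-s(\varphi)$. Then $\bar\nu[s'^2]=4/(Z_+Z_-)$. By (6.3), $s=1-o(1)$ on a fixed neighbourhood of $\varphi_-$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to zero on $[0,r_*/4]$ and to one on $[r_*/2,\infty)$. The function $g=\chi(r)s(\varphi)$ is odd, so $\nu[g]=0$. Since $\bar\nu$ concentrates at $\varphi_-$ and $\varphi_-+\pi$, we have $\nu[g^2]\to1$. Moreover,

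$$\mathcal D(g)=(1+o(1))\Lambda_N+O(e^{-cN})=(1+o(1))\Lambda_N,$$

because $\Lambda_N\ge e^{-C\sqrt N}$.

Thus $\hat\lambda_1=(1+o(1))\Lambda_N$. Since $\Lambda_N\to0$ and $\theta\to0$, Theorem 1.1 gives $\lambda_1T_N\to2$.

*Step 5: The hitting time.* Under $\nu$, the radius fluctuates on the scale $N^{-1/2}$, and the angle (modulo $\pi$) on the scale $N^{-1/4}$. The Gaussian smoothing moves $y(\sigma)$ by $O(N^{-1/2})$. Therefore $\mu(W)=\mu(B)\to\frac12$.

Let $\hat W$ be the open disc of radius $2N^{-1/8}$ around $r_*e_{\varphi_-}$, and let $\hat B=-\hat W$. Then the hypotheses of Theorem 1.4(iii) hold with some $\eta\to0$.

The function $g$ of Step 4 equals $1-o(1)$ on $\hat W$ and $-1+o(1)$ on $\hat B$. An affine transform of $g$ is thus a test function for the capacity, and

$$\widehat{\operatorname{cap}}(\hat W,\hat B)\le(1+o(1))\,\Lambda_N/4 .$$

So $b\le(1+o(1))/T_N$. On the other hand, $a=\mu(B)\hat\lambda_1=(1+o(1))/T_N$.

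Theorem 1.4(iii) now gives the exponential law. Its upper bound is integrable uniformly in $N$ on the scale $T_N$, so the mean converges as well. ◇
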